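# Lagrangian submanifolds of the nearly Kähler flag manifold with cohomogeneity at most one or constant angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Storm's classification of homogeneous Lagrangians in the nearly Kähler flag manifold to compact Lagrangians with a symmetry group of dimension at least two, and to Lagrangians with constant angles. There are four homogeneous examples, one more than in the known list. They are the only compact Lagrangians with constant angles. A compact Lagrangian of cohomogeneity one is diffeomorphic to $S^3$, $S^1\times S^2$ or $T^3$ and has a rational slope. The slopes that occur are exactly the rationals in $(1/2,2)$, and each of the three manifolds has infinitely many non-congruent Lagrangian embeddings.

## 1. Introduction

Let $\mathbb F$ be the manifold of ordered triples of mutually orthogonal lines in $\mathbb C^3$, with its homogeneous nearly Kähler structure. A unitary matrix $U$ with columns $u_0,u_1,u_2$ defines a point $[U]\in\mathbb F$. Indices are taken modulo 3, and $\epsilon=e^{2\pi i/3}$. Submanifolds are connected, and congruence refers to the full isometry group.

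### Known results

Let $SU(2)\subset SU(3)$ fix the last basis vector. Storm [S1] found three homogeneous Lagrangians:

- $L_1\cong SO(3)/\mathbb Z_2^2$, the real flags;
- $L_2=\{[U]:U_{20}=0,\ |U_{21}|=|U_{22}|\}\cong S^3$;
- $L_3\cong\mathbb{RP}^3$, the $SO(3)$-orbit of $([\lambda:1:1],[1:\lambda:1],[1:1:\lambda])$, where $\lambda=(-1+3i)/2$.

He proved that $L_1,L_2$ are the only totally geodesic Lagrangians. Lorenzo-Naveiro and Rodríguez-Vázquez [LR] later classified all totally geodesic submanifolds. Theorem 6.1 of [S1] states that $L_1,L_2,L_3$ are the only homogeneous Lagrangians, and the survey [An] records the same list.

Aslan [As] proved that a Lagrangian in $\mathbb F$ with $SU(2)$-symmetry is homogeneous. The non-homogeneous examples in $\mathbb F$ recorded in [An] are Storm's circle bundles over superminimal surfaces [S2]. Related classifications are [As, LV] in $\mathbb{CP}^3$ and, for constant angles, [BMVV] in $S^3\times S^3$.

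### New results

Let $L_4$ be the $SU(2)$-orbit of the Fourier flag $[(\epsilon^{jk}/\sqrt3)_{jk}]$.

**Theorem A.** *The orbit $L_4$ is a Lagrangian 3-sphere, and $L_1,\dots,L_4$ are pairwise non-congruent. A Lagrangian tangent to the Killing fields of a non-abelian subalgebra of $\mathfrak{su}(3)$ is congruent to an open part of one of them. In particular there are exactly four homogeneous Lagrangians up to congruence.*

Thus the list in [S1] is incomplete. Remark 3.1 locates the omission.

A Lagrangian has *constant angles* if any two of its tangent spaces are related by an element of $U(3)$. Equivalently, the angle functions of [S1] can be chosen constant. Homogeneous Lagrangians have this property.

For an oriented minimal Legendrian surface in $S^5\subset\mathbb C^3$, let $R$ be the rotation by $2\pi/3$ in its tangent planes. Map its unit tangent bundle to $\mathbb F$ by
$$(x,v)\mapsto\big([x+i\sqrt2\,v],\,[x+i\sqrt2\,Rv],\,[x+i\sqrt2\,R^2v]\big).\tag{1}$$

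**Theorem B.** *Let $L$ be an immersed Lagrangian with constant angles.*

1. *If $L$ is compact, its image is congruent to one of $L_1,\dots,L_4$.*
2. *In general, either $L$ is congruent to an open part of $L_1$, $L_2$ or $L_4$, or a dense open subset of $L$ is locally of the form (1).*

*Conversely, (1) is a Lagrangian immersion with constant angles wherever the Gauss curvature of the surface is non-zero. It is part of a homogeneous Lagrangian only if the surface is totally geodesic.*

Our main result concerns the diagonal torus $T\subset PU(3)$. On $Z=T\cdot L_1$ define $\Phi=(\xi,\eta):Z\to\mathbb C^2$ by
$$\xi=\tfrac13\sum_{j,k}\epsilon^{j-k}|U_{jk}|^2,\qquad \eta=\tfrac13\sum_{j,k}\epsilon^{j+k}|U_{jk}|^2 .$$
Put
$$H=1-6(|\xi|^2+|\eta|^2)-3(|\xi|^2-|\eta|^2)^2+8\operatorname{Re}(\xi^3+\eta^3),\qquad \Sigma=\{H=0,\ |\xi|+|\eta|\le1\}.$$
Up to a constant rescaling of time, the Hamiltonian system of $H$ is
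$$\dot\xi=i(s\xi-\bar\xi^2),\quad \dot\eta=i(\sigma\eta-\bar\eta^2),\qquad s=\tfrac12(1+|\xi|^2-|\eta|^2),\quad\sigma=1-s.\tag{2}$$
The *edges* are the nine segments $E_{ab}\subset\Sigma$ from $(\epsilon^a,0)$ to $(0,\epsilon^b)$.

**Theorem C.** *A compact embedded Lagrangian whose symmetry group has dimension at least two is homogeneous or congruent to a $T$-invariant one. Moreover:*

1. *The compact embedded $T$-invariant Lagrangians are exactly the sets $L=\Phi^{-1}(\gamma)$, where $\gamma\subset\Sigma$ is a non-constant periodic orbit of (2), or the closure of a trajectory joining two distinct interior points of edges. Along $\gamma$ we have $\xi\eta\ne0$, and $\arg\xi,\arg\eta$ increase by $2\pi m/3,\ 2\pi n/3$ for positive integers $m,n$. We call $(m,n)$ the type of $L$ and $m/n$ its slope.*
2. *In the periodic case $L\cong T^3$. Otherwise $L\cong S^1\times S^2$ if $3\mid m+n$, and $L\cong S^3$ if $3\nmid m+n$.*
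3. *The slope always satisfies $\frac12<\frac mn<2$.*
4. *For all coprime positive $m,n$ with $\frac12<\frac mn<2$, there is an embedded Lagrangian $L_{m,n}$ of type $(m,n)$ that is not a torus, and an embedded Lagrangian 3-torus $T_{m,n}$ of type $(3m,3n)$.*
5. *All $T_{m,n}$, and all $L_{m,n}$ with $(m,n)\neq(1,1)$, are non-homogeneous. Different unordered pairs $\{m,n\}$ give non-congruent submanifolds, and the volumes tend to infinity with $m+n$.*

For example, $L_{2,3}$ is a non-homogeneous Lagrangian $S^3$, and $L_{4,5}\cong S^1\times S^2$. Lagrangians are minimal, so volume is constant in smooth compact families. Hence each of the three manifolds has infinitely many deformation classes of Lagrangian embeddings. We do not claim that a Lagrangian is determined by its type.

Some methods are borrowed. The moment-type condition in Section 3 follows Aslan [As]. The function cutting out $Z$ is the multi-moment map studied by Russo [R]. The set $\Sigma$ is the classical set of orthostochastic matrices [BEKTZ]. Lotay [Lo] used an ODE reduction for torus-invariant coassociative cones in $\mathbb R^7$. Finding periodic orbits by reversing symmetries is classical [D].

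## 2. Preliminaries

For a local lift $U$ put $\mu=U^{-1}dU$ and $z_j=\mu_{j+1,j+2}$. Then $z=(z_0,z_1,z_2)$ identifies each tangent space of $\mathbb F$ with Hermitian $\mathbb C^3$, and
$$\omega(X,Y)=\operatorname{Im}\sum_j\overline{z_j(X)}z_j(Y),\qquad d\omega=3\operatorname{Im}(z_0\wedge z_1\wedge z_2).$$
This is the structure of [S1], up to the sign of $J$. Changes of lift multiply $z$ by arbitrary diagonal matrices in $SU(3)$. The Killing field of $X\in\mathfrak u(3)$ has $z_j=u_{j+1}^*Xu_{j+2}$.

We use three facts from [S1, §2.2, §4 and Theorem 5.1]. None depends on its Theorem 6.1.

- **(F1)** The isometry group is generated by $PU(3)$, permutations of the three lines, and complex conjugation.
- **(F2)** On a Lagrangian, $C(x,y,w)=g(\mathrm{II}(x,y),Jw)$ is totally symmetric and trace-free. It equals $g(\nabla_xy,Jw)$ for the canonical connection $\nabla$.
- **(F3)** A totally geodesic Lagrangian is congruent to an open part of $L_1$ or $L_2$ (see also [LR]).

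## 3. Proof of Theorem A

A non-abelian subalgebra of $\mathfrak{su}(3)$ contains a conjugate of $\mathfrak k=\mathfrak{so}(3)$ or $\mathfrak k=\mathfrak{su}(2)$. We find all points at which $\omega$ vanishes on the Killing fields of $\mathfrak k$. For a basis $X_a$ of $\mathfrak k$ put $n_j=(u_{j+1}^*X_au_{j+2})_a\in\mathbb C^3$. The condition is
$$\sum_j\bar n_j\times n_j=0.\tag{3}$$

**The case $\mathfrak{so}(3)$.** Take $\det U=1$, and put $S=U^TU$ and $s_j=S_{j+1,j+2}$. The matrix $S$ determines $U$ up to $SO(3)$. We have $n_j=u_{j+2}\times\bar u_{j+1}$ and $u_{j+1}\times u_{j+2}=\bar u_j$, so
$$\bar n_j\times n_j=s_{j+2}u_{j+2}-\bar s_{j+1}\bar u_{j+1}.$$
Thus (3) says that $\sum s_ju_j$ is real. Taking bilinear products with the $u_j$ turns this into
$$\bar s_j=S_{jj}s_j+2s_{j+1}s_{j+2}.$$
Since $S\in SU(3)$, the cofactor formula gives $\bar s_j=s_{j+1}s_{j+2}-S_{jj}s_j$. So (3) is equivalent to $2\bar s_j=3s_{j+1}s_{j+2}$ for all $j$.

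If some $s_j$ vanishes, all do. We can then rephase the columns to get $S=I$, and the orbit is $L_1$.

Otherwise $|s_j|=2/3$ and $s_0s_1s_2>0$. Rephasing gives $s_j=2/3$, and then $S_{jj}=-1/3$. So $S=2P-I$, where $P$ is the orthogonal projection onto $(1,1,1)$. This is realised by $U=-P-i(I-P)$, so the orbit is $L_3$. The only diagonal $t\in SU(3)$ with $tSt=S$ is $I$, so the stabiliser is trivial.

**The case $\mathfrak{su}(2)$.** Write $u_j=(a_j,c_j)\in\mathbb C^2\oplus\mathbb C$. Put $l_j=|a_j|^2$ and $p_j=a_j^*\vec\sigma a_j\in\mathbb R^3$, where $\vec\sigma$ is the triple of Pauli matrices. Then $|p_j|=l_j$, $\sum l_j=2$ and $\sum p_j=0$. From $a_ja_j^*=\frac12(l_j+p_j\cdot\vec\sigma)$ we get
$$\bar n_j\times n_j=i(l_{j+1}p_{j+2}-l_{j+2}p_{j+1}).$$
Thus (3) reads $\sum(l_{j-1}-l_{j+1})p_j=0$.

If the $p_j$ span a plane, this holds exactly when all $l_j=2/3$. If they are collinear, then after permuting the lines $l_0=1$, $p_1=-l_1p_0$ and $p_2=-l_2p_0$, and the condition is $l_1=l_2$. So (3) holds exactly when $(|c_j|^2)_j$ is $(\frac13,\frac13,\frac13)$ or a permutation of $(0,\frac12,\frac12)$.

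The numbers $|c_j|$ determine the flag up to $U(2)$, which normalises $SU(2)$. If $gU=Ut$ with $g\in U(2)$ and $t$ diagonal, then $t_j=1$ whenever $c_j\ne0$. So $SU(2)$ acts freely in both cases, and the orbits are Lagrangian 3-spheres congruent to $L_4$ and $L_2$. The $U(2)$-orbits have dimensions 4 and 3 respectively.

All orbits satisfying (3) are three-dimensional. A Lagrangian tangent to $\mathfrak k$ is therefore open in one of them.

Each of the three projections $\mathbb F\to\mathbb{CP}^2$ maps $L_4$ onto a three-dimensional sphere, whereas one of them maps $L_2$ onto a projective line. By (F1), $L_2$ and $L_4$ are not congruent. Fundamental groups distinguish the other pairs. ∎

The only proper subalgebra of $\mathfrak{su}(3)$ strictly containing $\mathfrak{su}(2)$ is $\mathfrak u(2)$, and $\mathfrak{so}(3)$ is maximal. So *$L_2$ is the only homogeneous Lagrangian invariant under a 2-torus.*

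**Remark 3.1.** In the notation of [S1], consider the span of
$$lh_1+\tfrac{m_1+m_2}{\sqrt2},\qquad lh_2+\tfrac{m_1-m_2+2m_6}{\sqrt6},\qquad m_3-m_4+m_5 .$$
For $l=\sqrt2$ this is the subalgebra of [S1, Example 3.3]. For $l=-1/\sqrt2$ it is also a subalgebra, namely the annihilator of $(1,i,1)^T$. This second solution is missed in the last step of the proof of [S1, Theorem 6.1]. It gives $L_4$.

## 4. Proof of Theorem B

**The tangent space.** Choose local lifts in $SU(3)$ for which $z(T_pL)=\ell$ is a fixed subspace. Put $it_j=\mu_{j+1,j+1}-\mu_{j+2,j+2}$. The form $t$ takes values in $\mathbb R^3_0=\{t\in\mathbb R^3:\sum t_j=0\}$, and (F2) gives
$$C(x,y,w)=\sum_jt_j(x)\operatorname{Re}(y_j\bar w_j),\qquad x,y,w\in\ell .$$

By (F3) we may assume that $C\neq0$ at some point. There, choose a unit vector $e\in\ker t$. Then $C$ is a non-zero harmonic cubic on the plane $e^\perp$, so $x\mapsto C(x,\cdot,\cdot)$ has rank two. Hence $t$ maps onto $\mathbb R^3_0$. Since $C(x,e,w)=0$,
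$$\sum_jt_j\operatorname{Re}(e_j\bar w_j)=0\qquad\text{for all }t\in\mathbb R^3_0,\ w\in\ell .$$
Taking $w=e$ gives $|e_j|^2=1/3$. Also $(t_je_j)_j\perp\ell$, so $(it_je_j)_j\in\ell$. Therefore
$$\ell=\operatorname{diag}(e_j)\,\ell_0,\qquad \ell_0=\mathbb R(1,1,1)\oplus i\mathbb R^3_0 .$$
Since $d\omega|_\ell=0$, the product $e_0e_1e_2$ is real. Changing the sign of $e$ if necessary, and then the lift, we may assume $\ell=\ell_0$.

The line $\mathbb R(1,1,1)$ is the common kernel of the quadratic forms $|z_j|^2-|z_k|^2$ on $\ell_0$. So no non-trivial diagonal matrix in $SU(3)$ preserves $\ell_0$. The lift is thus unique up to the centre, and $\mu$ is canonically defined on all of $L$.

**Structure equations.** Write $z_j=a+ip_j$ with $\sum p_j=0$. In the basis $b_k=(1,\epsilon^k,\epsilon^{2k})/\sqrt3$, the condition $z\in\ell_0$ says exactly that
$$\mu=\begin{pmatrix}0&-\bar\vartheta&\vartheta\\ \vartheta&i\varphi&-\bar\chi\\ -\bar\vartheta&\chi&-i\varphi\end{pmatrix}.\tag{4}$$
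Here $\varphi=\sqrt3\,a$ and $\tau:=\vartheta-\chi=-i\sum\epsilon^{-j}p_j$. So $(\varphi,\operatorname{Re}\tau,\operatorname{Im}\tau)$ is a coframe on $L$. The equation $d\mu=-\mu\wedge\mu$ gives
$$\vartheta\wedge\chi=0,\quad d\vartheta=-i\varphi\wedge\vartheta,\quad d\chi=2i\varphi\wedge\chi,\quad i\,d\varphi=\vartheta\wedge\bar\vartheta-\chi\wedge\bar\chi.\tag{5}$$
Hence $\vartheta=f\tau$ and $\chi=(f-1)\tau$ for a function $f:L\to\mathbb C$.

If $f\equiv0$, then $Ub_0$ is locally constant and $L$ is congruent to part of $L_4$. If $f\equiv1$, then $\mu$ takes values in a conjugate of $\mathfrak{so}(3)$, and $L$ is congruent to part of $L_3$.

Where $f\ne0,1$, put $q=(f-1)/f$. Differentiating $\chi=q\vartheta$ gives
$$dq/q=3i\varphi+c\tau\tag{6}$$
for some function $c$. For the auxiliary metric $\varphi^2+|\tau|^2$, we have $*d\log|q|=-\varphi\wedge\operatorname{Im}(c\tau)$. Also $d\operatorname{Im}(c\tau)=-3\,d\varphi$. By (5), with $\Delta=\operatorname{div}\operatorname{grad}$,
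$$\Delta\log|q|=6(|f|^2-|f-1|^2).\tag{7}$$

**The compact case.** Consider the vector field on which $\varphi=1$ and $\tau=0$. By (5), its time-$t$ flow pulls $\tau$ back to $(e^{-it}f-e^{2it}(f-1))\tau$. The flow is complete and this form cannot vanish. So $|f|\neq|f-1|$ everywhere.

If $|f|>|f-1|$, then (7) shows that $|q|$ has no positive maximum, so $f\equiv1$. If $|f|<|f-1|$, the same argument for $1/q$ gives $f\equiv0$. This proves part 1.

**The local case.** Suppose $f\not\equiv0$. Since $L$ is minimal, $f$ is real analytic, so $\{f\neq0\}$ is dense. Put
$$x=Ub_0,\qquad v_1=U(b_1-b_2)/\sqrt2,\qquad v_2=iU(b_1+b_2)/\sqrt2 .$$
This is a unitary frame with constant determinant, and $dx=\sqrt2(\operatorname{Re}\vartheta\,v_1+\operatorname{Im}\vartheta\,v_2)$.

Where $f\ne0$, the image of $x$ is therefore locally a Legendrian surface, and $L$ is locally its frame bundle. A Legendrian surface is minimal exactly when $\det(x,v_1,v_2)$ is locally constant (see [H]). Solving for $U$ gives
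$$\sqrt3\,u_j=x-i\sqrt2\big(\sin\tfrac{2\pi j}3\,v_1+\cos\tfrac{2\pi j}3\,v_2\big),$$
which is (1).

Conversely, define $U$ by this formula on the frame bundle of a minimal Legendrian surface. Then $\mu$ has the form (4). By (5), $\chi=q\vartheta$ for a function $q$, and the Gauss curvature is $1-|q|^2$. Where it is non-zero, $\tau=(1-q)\vartheta\neq0$, so $[U]$ is an immersion with tangent spaces $\ell_0$. If it is part of a homogeneous Lagrangian, the canonical function $q$ is constant. Then (6) forces $q=0$, and the surface is totally geodesic. ∎

## 5. Reduction by the torus

The first sentence of Theorem C follows from Theorem A, since an abelian subalgebra of dimension two is conjugate to the Lie algebra of $T$.

Call a flag *singular* if one of its lines is a coordinate axis, and *regular* otherwise. The singular flags form nine 2-spheres. A non-scalar diagonal matrix has a coordinate axis as an eigenspace, so $T$ acts freely on regular flags.

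A singular flag is either one of the six fixed points of $T$, or contains exactly one coordinate axis, say the $j$-th. In the second case its stabiliser is the circle $C_j\subset T$ that rescales this axis. Note that $T=C_j\times C_k$ for $j\neq k$.

Let $\Gamma$ be the group of maps $O\mapsto D_1OD_2$ of $SO(3)$, with $D_1,D_2\in SO(3)$ diagonal. Put $w_k=O_{0k}O_{1k}O_{2k}$, and define a vector field $V$ on $SO(3)$ by $z(V)=\frac{\sqrt3}2w$. Explicitly,
$$\dot O_{jk}=\tfrac{\sqrt3}{2}(O_{j,k-1}w_{k+1}-O_{j,k+1}w_{k-1}).\tag{8}$$
It is invariant under $\Gamma$, under cyclic permutations of rows or columns, and under $(O_{jk})\mapsto(-O_{j,-k})$. If every column of $O$ has a zero entry, orthogonality forces some entry to be $\pm1$. So $V$ vanishes exactly when $[O]$ is singular.

**Lemma 5.1.** *Every $T$-invariant Lagrangian lies in $Z$. We have $Z/T=SO(3)/\Gamma$, and $\Phi$ is injective on this quotient. In the regular set, the $T$-invariant Lagrangians are locally exactly the sets $T\cdot[O(t)]$ with $O(t)$ a trajectory of $V$.*

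*Proof.* Put $q_k=\bar U_{0k}U_{1k}$, so that $\sum q_k=0$. On the Killing fields of $\operatorname{diag}(i,0,0)$ and $\operatorname{diag}(0,i,0)$, the form $\omega$ equals $3\operatorname{Im}(\bar q_1q_2)$. If this vanishes, we can rephase a row to make all $q_k$ real. We can then rephase the columns to make the first two rows real, and finally rephase the third row. So $[U]\in Z$.

For real $O$, the value of $\Phi$ determines the doubly stochastic matrix
$$B_{jk}=O_{jk}^2=\tfrac13\big(1+2\operatorname{Re}(\xi\epsilon^{k-j}+\eta\epsilon^{-j-k})\big).\tag{9}$$
The numbers $q_k^2$ and the relation $\sum q_k=0$ determine $(q_k)$ up to a common sign. The same rephasing argument shows that $B$ determines $O$ up to $\Gamma$.

At a regular $[O]$, the tangent space of $L_1$ is $\mathbb R^3$. That of the $T$-orbit is the plane spanned by the vectors $i(O_{l,k+1}O_{l,k+2})_k$. This plane is $iw^\perp$, because
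$$\sum_kw_kO_{l,k+1}O_{l,k+2}=O_{l0}O_{l1}O_{l2}\sum_kO_{l+1,k}O_{l+2,k}=0 .$$
So $Z$ is smooth there, with tangent space $\mathbb R^3\oplus iw^\perp$. The only Lagrangian subspace of this that contains $iw^\perp$ is $\mathbb Rw\oplus iw^\perp$. ∎

**Lemma 5.2.** *We have $\Phi(Z)\subset\Sigma$, and $\Phi$ maps solutions of (8) to solutions of (2).*

*Proof.* Let $x_a=\prod_jO_{j,j-a}$ and $y_b=-\prod_jO_{j,b-j}$ be the six terms of $\det O$. Each entry of $O$ equals its cofactor, so $B_{jk}=x_{j-k}+y_{j+k}$. Hence $\xi=\sum\epsilon^ax_a$ and $\eta=\sum\epsilon^by_b$.

Also $x_a^2=\prod_b(x_a+y_b)$. The $x_a$ are distinct for generic $O$, so for all $O$
$$\prod_b(t+y_b)=t^2+\prod_a(t-x_a).\tag{10}$$
Put $s=\sum x_a$ and $\sigma=\sum y_b$, and let $e_2,e_3$ denote elementary symmetric functions. Then (10) says that $s+\sigma=1$, $e_2(x)=e_2(y)$ and $e_3(x)=-e_3(y)$. We have
$$3e_2(x)=s^2-|\xi|^2,\qquad 27e_3(x)=s^3-3s|\xi|^2+2\operatorname{Re}\xi^3,$$
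and likewise for $y$. So $s,\sigma$ are as in (2), and $H=0$. The matrix $B$ has norm 1 and acts on $\mathbb R^3_0\cong\mathbb C$ by $\zeta\mapsto\xi\zeta+\eta\bar\zeta$. Thus $|\xi|+|\eta|\le1$.

By (8) and the orthogonality of rows 1 and 2, the terms of $\frac2{\sqrt3}\dot x_0$ containing $w_0$ sum to
$$w_0O_{00}(O_{11}O_{21}-O_{12}O_{22})=B_{00}(B_{12}B_{22}-B_{11}B_{21}).$$
Summing cyclically gives
$$\tfrac2{\sqrt3}\dot x_0=\sum_b(x_0+y_{b+1})(x_0+y_{b-1})(x_2-x_1+y_{b+1}-y_{b-1}).$$
By the derivative of (10) at $t=x_0$, this equals $2x_0(x_2-x_1)+D$, where
$$D=(x_0-x_1)(x_1-x_2)(x_2-x_0)+\sum_by_{b+1}y_{b-1}(y_{b+1}-y_{b-1}).$$
Since $D$ is cyclically invariant, $\dot x_a=\sqrt3\,x_a(x_{a-1}-x_{a+1})+\frac{\sqrt3}2D$ for every $a$. Therefore
$$\dot\xi=-3i\sum_a\epsilon^ax_{a+1}x_{a+2}=i(s\xi-\bar\xi^2).$$
The symmetry $(O_{jk})\mapsto(-O_{j,-k})$ exchanges $x$ and $y$, and gives the equation for $\eta$. ∎

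From now on write $\xi=re^{i\alpha}$ and $\eta=\rho e^{i\beta}$, and put
$$\delta=1-r-\rho,\qquad d=\delta+2\rho,\qquad\tilde d=\delta+2r=2-d,$$
$$A=1-\cos3\alpha,\qquad\tilde A=1-\cos3\beta,\qquad X=r\sin3\alpha,\qquad Y=\rho\sin3\beta .$$
Then
$$H=\delta^2(3d\tilde d-2\delta)-8r^3A-8\rho^3\tilde A,\tag{11}$$
and (2) becomes
$$\begin{aligned}\dot r&=-rX,&\dot\alpha&=s-r\cos3\alpha=\tfrac12\delta d+rA,\\ \dot\rho&=-\rho Y,&\dot\beta&=\sigma-\rho\cos3\beta=\tfrac12\delta\tilde d+\rho\tilde A.\end{aligned}\tag{12}$$

**Lemma 5.3.** *Radial projection $\Sigma\to S^3$ and $\Phi:Z/T\to\Sigma$ are homeomorphisms. The singular flags correspond to $\Sigma\cap\{\delta=0\}$, which is the union of the edges. Over the interior of $E_{ab}$ the stabiliser is $C_{-a-b}$.*

*Proof.* The radial derivative of $H$ is
$$r\partial_rH+\rho\partial_\rho H=-24\big(r^2(\tfrac12\delta d+rA)+\rho^2(\tfrac12\delta\tilde d+\rho\tilde A)\big),$$
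which is negative for $0<\delta<1$. Also $H(0)=1$, and $H\le0$ when $\delta=0$. So each ray meets the compact set $\Sigma$ exactly once.

The finite group $\Gamma$ preserves orientation, so $SO(3)/\Gamma$ is a closed topological 3-manifold. It injects continuously into $\Sigma\cong S^3$, and by invariance of domain the map is onto.

By (11), $\Sigma\cap\{\delta=0\}$ is the union of the edges. On $E_{ab}$, formula (9) makes $B$ a convex combination of the permutation matrices supported on $j-k=a$ and on $j+k=b$. These share one entry, in row $j=-a-b$. Conversely, every doubly stochastic matrix with an entry 1 has this form. ∎

**Lemma 5.4.** *Let $p$ be an interior point of an edge. Exactly one non-constant trajectory in $\Sigma$ tends to $p$ as $t\to+\infty$, and exactly one as $t\to-\infty$. For each, the preimage under $\Phi$ of $p$ together with a short adjacent arc is a smooth embedded Lagrangian solid torus.*

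*Proof.* By symmetry, assume that $p$ is the image of $O_*=\operatorname{diag}(1,R_\phi)$, where $R_\phi$ is a plane rotation and $k=\frac{\sqrt3}2\sin\phi\cos\phi\ne0$. Near $O_*$ the zeros of $V$ form a curve, with transverse coordinates $O_{01},O_{02}$. To first order, (8) gives
$$\dot O_{01}=-kO_{02},\qquad\dot O_{02}=-kO_{01}.$$
So the curve of zeros is normally hyperbolic.

The stable manifold of such a curve is foliated by the strong stable manifolds of its points [Fe]. Thus the trajectories tending to $O_*$ as $t\to+\infty$ are the two halves of one smooth curve $c$, tangent to the stable eigenline. The same holds as $t\to-\infty$.

Conjugation by $\operatorname{diag}(1,-1,-1)$ lies in $\Gamma$, fixes $O_*$, and negates $O_{01}$ and $O_{02}$. Parametrising $c$ by $u=O_{01}$, we see that it sends $c(u)$ to $c(-u)$. This proves the first assertion.

By the slice theorem, a neighbourhood of $T\cdot[O_*]$ is $S^1\times\mathbb R\times\mathbb C^2$, with $C_1$ rotating $S^1$ and $C_0$ acting on $\mathbb C^2$ by scalars. The involution above acts as $-1\in C_0$. So the $\mathbb R$-component of $[c(u)]$ is even and its $\mathbb C^2$-component is odd. Write them as $g_1(u^2)$ and $ug_2(u^2)$, with $g_1,g_2$ smooth and $g_2(0)\ne0$. Then
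$$T\cdot[c]=S^1\times\{(g_1(|\zeta|^2),\ \zeta g_2(|\zeta|^2)):\zeta\in\mathbb C\text{ small}\}.$$
This is smooth and embedded, and it is Lagrangian by continuity. ∎

**Proof of Theorem C(1) and (2).** Let $L$ be compact, embedded and $T$-invariant. It contains no fixed point, because the tangent representation at a fixed point has no invariant subspace of odd dimension. It contains regular points, so $T$ acts on it with cohomogeneity one and trivial principal stabiliser.

By Mostert's theorem [M], $L/T$ is either a circle of principal orbits, or an interval whose endpoints are the non-principal orbits. By Lemmas 5.1–5.3, $\gamma=\Phi(L)$ is as stated. The converse follows from Lemmas 5.1 and 5.4.

The planes $\xi=0$ and $\eta=0$ are invariant under (2). Each meets $\Sigma$ in a circle made of three endpoints of edges and three trajectories joining them. These endpoints are the images of the fixed points, so $\gamma$ avoids both planes. By (12), $\alpha$ and $\beta$ strictly increase along $\gamma$.

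In the periodic case $L$ is a principal $T$-bundle over a circle, so $L\cong T^3$. Otherwise $\gamma$ runs from some $E_{ab}$ to $E_{a+m,b+n}$. Then $L$ is a union of two solid tori with meridians $C_{-a-b}$ and $C_{-a-b-m-n}$. Equal meridians give $S^1\times S^2$. Distinct ones form a basis of $\pi_1(T)$ and give $S^3$. ∎

## 6. The bound on the slope

Let
$$M=\{(\alpha,\beta,r,\rho)\in\mathbb R^2\times(0,\infty)^2:(re^{i\alpha},\rho e^{i\beta})\in\Sigma\}.$$
By (11), on $M$ we have
$$rX^2+\rho Y^2\le2r^3A+2\rho^3\tilde A\le\tfrac34\delta^2d\tilde d.\tag{13}$$

We correct $2\alpha-\beta$ by periodic terms so that it becomes monotone. Put
$$a=\cos3\alpha,\quad b=\cos3\beta,\quad S=1+\rho,\quad\kappa=\sigma+\rho=S-s=\tfrac12(S^2-r^2),$$
$$N=|S-re^{3i\alpha}|^2=d^2+2SrA .$$
Since $S-r=d$ and $\sigma-\rho=\frac12\delta\tilde d$, we have
$$N\ge d^2\ge4\rho^2,\qquad\kappa\ge\max\big(2\rho,\ rd,\ \tfrac12d\tilde d,\ \tfrac12d\big).\tag{14}$$
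Define continuous functions on $M$ by
$$\theta=\alpha+\arctan\frac X{S-ra},\qquad\psi=2\theta-\beta,\qquad\Psi=\psi+\frac{2\rho^2(1+b)X}{3N\kappa}.$$
The difference $\Psi-(2\alpha-\beta)$ is $\frac{2\pi}3$-periodic in both angles. Where $\sin3\alpha=0$, we have $\Psi=\psi=2\alpha-\beta$.

**Lemma 6.1.** *Along trajectories in $M$,*
$$N\dot\psi=\rho(1+b)(N-4\rho^2)+2\rho XY,\tag{15}$$
$$N\dot\Psi\ge\rho^2\delta(1+b).\tag{16}$$

*Proof.* The angle $\theta$ is an argument of $\zeta=S\xi-\bar\xi^2$. By (2),
$$\dot\zeta=\dot\rho\,\xi+i(Ss-2r^2)\xi+i(2s-S)\bar\xi^2.$$
Taking $\operatorname{Im}(\dot\zeta/\zeta)$ gives
$$N\dot\theta=\rho XY+\tfrac12\delta d^2(S+2r)+rA(S\kappa-2r^2).$$
Since $\dot\beta=\kappa-\rho(1+b)$, it follows that
$$N\dot\psi=2\rho XY+N\rho(1+b)+d^2\big(\delta(S+2r)-\kappa\big)-4r^3A.$$
Now (15) follows from $H=0$ and the polynomial identity
$$\tfrac12H=d^2\big(\delta(S+2r)-\kappa\big)-4r^3A+4\rho^3(1+b).$$

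Next, (12) gives
$$\tfrac{d}{dt}\big(\rho^3(1+b)\big)=-3\rho^2\kappa Y,\qquad\dot X=3ra\dot\alpha-X^2,\qquad\dot\kappa=r^2X-S\rho Y,$$
$$\dot N=2X\big(N+(1-3\rho)\kappa\big)-2(S-ra)\rho Y.$$
Differentiate $\Psi-\psi=\frac23\cdot\rho^3(1+b)\cdot\frac{X}{\rho N\kappa}$. The derivative of $\rho^3(1+b)$ cancels the last term of (15). We obtain $N\dot\Psi=\rho(1+b)K$, where
$$K=N-4\rho^2+\frac{2\rho}{3\kappa}\Big[3ra\dot\alpha-X^2\Big(3+\frac{2(1-3\rho)\kappa}N+\frac{r^2}\kappa\Big)+XY\Big(1+\frac{2\rho(S-ra)}N+\frac{S\rho}\kappa\Big)\Big].$$
It remains to prove $K\ge\rho\delta$.

We have $0<S-ra\le\sqrt N$ and $S\le2$. By (14), the coefficient of $XY$ inside the square bracket lies in $[0,3]$. Using (14) again,
$$K\ge\delta^2+4\rho\delta+2rA+\frac{2\rho}\kappa\big(ra\dot\alpha-X^2-|XY|\big)-\frac{2\rho X^2}{d^2}.$$
We make three estimates.

- By (13), $rX^2\le\frac32\delta d^2$. Also $2\rho(1-r)=2\rho(d-\rho)\le d^2/2$. Splitting $X^2=rX^2+(1-r)X^2$ gives
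$$\frac{2\rho X^2}{d^2}\le3\rho\delta+\tfrac12X^2.$$
- From $|XY|\le\frac34X^2+\frac13Y^2$ and (14),
$$\frac{2\rho}\kappa(X^2+|XY|)\le\tfrac74X^2+\frac{4\rho Y^2}{3d\tilde d}.$$
- From (13) and $d\tilde d\le1$,
$$\delta^2\ge\tfrac83r^3A+\frac{4\rho Y^2}{3d\tilde d}.$$

Together these give
$$K-\rho\delta\ge\big(2r+\tfrac83r^3\big)A+\frac{2\rho}\kappa ra\dot\alpha-\tfrac94X^2.$$

If $a\ge0$, the middle term is non-negative and $X^2\le2r^2A$. The right side is then at least $rA(2-\frac92r+\frac83r^2)$.

If $a<0$, then $A\ge1$ and $-ra\dot\alpha\le r+r^2a^2$. The right side is then at least $r(1-\frac94r+\frac83r^2)$.

Both quadratics have negative discriminant, so $K\ge\rho\delta$. ∎

**Proof of Theorem C(3).** Along a non-constant trajectory, $\delta>0$ and $\dot\beta>0$. So $1+b$ vanishes only at isolated times, and $\Psi$ strictly increases. Its total increase along $\gamma$ is $\frac{2\pi}3(2m-n)$. Hence $n<2m$. Exchanging $\xi$ and $\eta$ gives $m<2n$. ∎

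## 7. Existence for every slope

By Lemma 5.3, the fibre $I_P$ of $M$ over a point $P=(\alpha,\beta)\in\mathbb R^2$ is an open arc. At one end $\rho\to0$, and at the other $r\to0$. The lifts of the open edges are the fibres over the lattice $\Lambda=\frac{2\pi}3\mathbb Z^2$.

### Continuing trajectories through the edges

Put $h=\alpha+\beta$. By (12), $\delta\le\dot h\le2$. We also have
$$|X|\le3\delta,\qquad|Y|\le3\delta.\tag{17}$$
Indeed, if $\rho\le\delta$ then $|Y|\le\delta$. If $\rho\ge\delta$ then $d\le3\rho$, and (13) gives $Y^2\le\frac92\delta^2$. The bound for $X$ is symmetric.

Parametrise non-constant trajectories by $h$. Then $\alpha$ and $\beta$ are increasing and 1-Lipschitz, while $\log r$ and $\log\rho$ are 3-Lipschitz.

If $h$ is bounded above on a trajectory, the trajectory therefore converges in $M$. Its limit is an equilibrium, so it lies on an edge. Continue it by the unique trajectory leaving that point (Lemma 5.4), and do the same backwards. Edges are met only when $h\in\frac{2\pi}3\mathbb Z$. So each point of $M$ lies on a unique *extended trajectory*, defined for all $h\in\mathbb R$.

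**Lemma 7.1.** *Extended trajectories depend continuously on the initial point, uniformly on compact $h$-intervals.*

*Proof.* Let $p_k\to p$ in $M$. By the Lipschitz bounds and Arzelà–Ascoli, every subsequence of the extended trajectories through $p_k$ has a further subsequence converging locally uniformly to a curve in $M$ through $p$. Off the edges, the limit solves the smooth equation (12) reparametrised by $h$. It meets edges only at isolated parameter values. There, by Lemma 5.4, it must follow the unique incoming and outgoing trajectories. So it is the extended trajectory through $p$. ∎

### Shooting

**Lemma 7.2.** *Let $P\in\frac12\Lambda$ and $Q=P+\frac\pi3(m,n)$, where $m,n$ are positive integers with $\frac12<\frac mn<2$. Then some extended trajectory meets both $I_P$ and $I_Q$.*

*Proof.* Start at $p\in I_P$ and stop when $h$ has increased by $\frac\pi3(m+n)$. The increase $\Delta\alpha$ is continuous in $p$, and we need $\Delta\alpha=\pi m/3$.

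We claim that $\Delta\alpha<\pi m/3$ when $\rho(p)$ is small. Suppose not, and take counterexamples $p_k$ with $\rho(p_k)\to0$. On each of these arcs there is a point where $\alpha$ has increased by exactly $\pi m/3$, and $\beta$ by at most $\pi n/3$. We have $\theta=\alpha$ both there and at $p_k$. So between these two points $\psi$ increases by at least
$$\tfrac\pi3(2m-n)\ge\tfrac\pi3.\tag{18}$$

By the Lipschitz bounds, a subsequence of the arcs converges uniformly to a curve $(\alpha,\beta,r,0)$, with $\alpha,\beta$ non-decreasing and $(re^{i\alpha},0)\in\Sigma$.

The function $\psi$ extends continuously to the points with $\rho=0$. This is clear where $r<1$. Near $(r,\rho)=(1,0)$, inequality (13) gives
$$|\theta-\alpha|\le|X|/d\le\sqrt{3d/(2r)}\longrightarrow0 .$$

On the limit curve, $r=1$ exactly when $\alpha\in\frac{2\pi}3\mathbb Z$. This happens on finitely many closed parameter intervals, possibly points. On each of them $\alpha$ is constant, so $\psi=2\alpha-\beta$ is non-increasing.

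On a compact interval in the complement, $\delta$ and $N$ are bounded below for large $k$. There (15) gives $d\psi/dh=O(\rho)\to0$. So $\psi$ is non-increasing on the whole limit curve. This contradicts (18) and proves the claim.

By symmetry, $\Delta\beta<\pi n/3$ when $r(p)$ is small, and then $\Delta\alpha>\pi m/3$. The intermediate value theorem completes the proof. ∎

**Proof of Theorem C(4).** Translations by $\Lambda$ preserve (12), and $(\alpha,\beta)\mapsto(-\alpha,-\beta)$ reverses time. So for $P\in\frac12\Lambda$, the point reflection of the $(\alpha,\beta)$-plane in $P$ permutes the extended trajectories. It fixes $I_P$ pointwise, and hence preserves each extended trajectory that meets $I_P$.

Let $m,n$ be coprime, and let $c$ be given by Lemma 7.2. It is invariant under the reflections in $P$ and $Q$, and hence under translation by $2(Q-P)$. Its projection to the plane therefore stays within bounded distance of the line $PQ$.

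If $c$ meets $I_{P'}$ with $P'\in\frac12\Lambda$, it is also invariant under translation by $2(P'-P)$. So $P'-P$ is parallel to $(m,n)$. By coprimality, the points of $\frac12\Lambda$ over which $c$ passes are exactly
$$P+\tfrac\pi3k(m,n),\qquad k\in\mathbb Z.$$

First take $P=0$. These points lie in $\Lambda$ exactly for even $k$. So the part of $c$ between $k=0$ and $k=2$ is a single trajectory, running from $E_{00}$ to $E_{mn}$. These edges are distinct because 3 does not divide both $m$ and $n$. Part (1) gives an embedded Lagrangian $L_{m,n}$ of type $(m,n)$.

Next take $P=\frac\pi3(i,j)$, where $(i,j)$ is congruent modulo 2 to neither $(0,0)$ nor $(m,n)$. Then $c$ meets no edge. The translations in $2\pi\mathbb Z^2$ that preserve $c$ are exactly the multiples of $2\pi(m,n)$. So $c$ projects to a periodic orbit, which gives an embedded torus $T_{m,n}$ of type $(3m,3n)$. ∎

**Proof of Theorem C(5).** The only homogeneous Lagrangian with 2-torus symmetry is the sphere $L_2$. On it $\xi=\eta$, so its slope is 1. Hence the examples listed are non-homogeneous. By Theorem A, their symmetry groups have identity component $T$.

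A congruence between two of them must therefore normalise $T$. By (F1), it acts on $(|U_{jk}|^2)$ by permuting rows and columns. This only exchanges $\xi$ and $\eta$, conjugates them, or multiplies them by cube roots of unity. So the unordered type is a congruence invariant.

It remains to estimate the volume. By (14) and (17), $|\Psi-\psi|\le|X|/(3\kappa)\le2$. So $\Psi-(2\alpha-\beta)$ is bounded. By (16) and its mirror image, there is a universal $h_0$ such that both $\alpha$ and $\beta$ increase by at least $\pi$ on any arc of $h$-length $h_0$.

Since $0\notin\Sigma$ and $\log r,\log\rho$ are Lipschitz, one of $r,\rho$ stays above a universal positive constant on such an arc. Suppose it is $r$. On a subarc of $h$-length at least $\pi/3$ we have $A\ge1$, so $\delta$ is bounded below there by (13).

Since $\dot h\le2$, the trajectory spends time at least $\pi/6$ in a fixed compact set disjoint from the edges. On that set the volume swept out per unit time is bounded below. So each such arc contributes a definite volume. The curve $\gamma$ of a Lagrangian of type $(m,n)$ has $h$-length $\frac{2\pi}3(m+n)$, so the volume tends to infinity with $m+n$. ∎
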